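\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ai}{Ai}

\title[Gumbel fluctuations of the numerical radii]{Gumbel Fluctuations of the Numerical Radii of Non-Hermitian Random Matrices}
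\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The numerical range of a large complex random matrix with independent entries is close to the disc of radius $\sqrt2$. Bao and Cipolloni computed the leading corrections to its outer and inner radii and asked for the remaining terms, down to the fluctuations. We answer this question under the same assumptions. After an explicit centering and scaling, the two radii converge to independent Gumbel variables, and they are attained in independent uniform directions. We also express their joint distribution through the Tracy--Widom density, with an error smaller than every power of $1/\log N$. The main step is to show that the extreme excursions of the support function do not form clusters.
\end{abstract}

\maketitle

\section{Introduction}

To a matrix $B\in\mathbb C^{N\times N}$ one associates the compact convex set
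\[
R(B)=\{x^*Bx:\ \|x\|_2=1\},
\]
called its \emph{numerical range}. The \emph{numerical radius} and the \emph{inner numerical radius} are the largest and the smallest distance from the origin to the boundary of this set,
\[
r_+(B)=\max_{z\in\partial R(B)}|z|,\qquad r_-(B)=\min_{z\in\partial R(B)}|z|.
\]
The first controls all powers of $B$ through $\|B^m\|\le 2r_+(B)^m$, and the second arises in the study of definite Hermitian pairs. See \cite[Chapter 1]{HJ} and \cite{CH} for background.

We study these radii for a random matrix $A=(a_{ij})$ whose entries are independent and obey
\begin{equation}\label{model}
\E a_{ij}=0,\qquad \E|a_{ij}|^2=\frac1N,\qquad \E a_{ij}^2=0,\qquad \E|\sqrt N a_{ij}|^k\le C_k\quad(k\in\mathbb N).
\end{equation}
The Gaussian case is the complex Ginibre ensemble. The spectral radius of $A$ has Gumbel fluctuations \cite{Rider,CEX}. Less is known about $R(A)$. Collins, Gawron, Litvak and \.Zyczkowski \cite{CGLZ} identified its limit as the disc of radius $\sqrt2$, and elliptic and Wishart-type ensembles are treated in \cite{BP}. The closest work to ours is that of Bao and Cipolloni \cite[Theorem 1.1]{BC}, who proved under \eqref{model} that, in probability,
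\begin{equation}\label{BCresult}
r_+(A)=\sqrt2+\frac{(\log N)^{2/3}}{4\sqrt2N^{2/3}}(1+o(1)),\qquad
r_-(A)=\sqrt2-\frac{(\log N)^{1/3}}{2^{1/6}N^{2/3}}(1+o(1)).
\end{equation}
They posed the problem of continuing these expansions as far as the fluctuations \cite[Remark 1.2 and Section 6.1]{BC}. To our knowledge, \eqref{BCresult} has not been improved, even for the Ginibre ensemble.

As in \cite{BC}, we work with the support function of $R(A)$. Put
\[
\HH(\theta)=\frac{e^{\ii\theta}A+e^{-\ii\theta}A^*}{\sqrt2},\qquad \xi(\theta)=N^{2/3}\big(\lambda_1(\HH(\theta))-2\big),
\]
where $\lambda_1$ denotes the largest eigenvalue. Then \cite{HJ,CH}
\begin{equation}\label{support}
r_+(A)=\sqrt2+\frac{\max_\theta\xi(\theta)}{\sqrt2N^{2/3}},\qquad
r_-(A)=\Big|\sqrt2+\frac{\min_\theta\xi(\theta)}{\sqrt2N^{2/3}}\Big|.
\end{equation}
Each $\HH(\theta)$ is a Wigner matrix, so each $\xi(\theta)$ asymptotically has the GUE Tracy--Widom distribution function $F_2$. Extrema of other processes with Tracy--Widom marginals have been studied recently. Basu and Bhattacharjee \cite{BB} found their leading order for the Airy processes, and Chen and Pu \cite{CP} proved a Gumbel limit for the maximum of the Airy$_1$ process. Those processes are locally Brownian, whereas $\xi$ is smooth in the Gaussian case. We make essential use of this smoothness.

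\subsection{Main Results}

Let $\zeta$ be the Riemann zeta function, and define
\begin{align*}
\alpha_N&=\log N-4\log\log N-3\log(2\pi),\\
\beta_N&=2\log N+\tfrac{15}2\log\log N+6\log\pi-10\log2+12\zeta'(-1).
\end{align*}
Let $\theta_+$ and $\theta_-$ be the first points of $[0,2\pi)$ at which $\xi$ attains its maximum and its minimum.

\begin{thm}\label{thm.gumbel}
Let $A$ satisfy \eqref{model}, and define $\mathcal G_\pm$ by
\begin{align*}
r_+(A)&=\sqrt2+\frac1{\sqrt2N^{2/3}}\Big(\frac{\alpha_N^{2/3}}4+\frac{\mathcal G_+}{\alpha_N^{1/3}}\Big),\\
r_-(A)&=\sqrt2-\frac1{\sqrt2N^{2/3}}\Big(\beta_N^{1/3}+\frac{4\,\mathcal G_-}{\beta_N^{2/3}}\Big).
\end{align*}
As $N\to\infty$, the vector $(\mathcal G_+,\mathcal G_-,\theta_+,\theta_-)$ converges in distribution to a vector with independent components. The first two have the Gumbel distribution function $\exp(-e^{-x})$, and the last two are uniform on $[0,2\pi)$.
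\end{thm}

\begin{rem}
Keeping only the leading terms of $\alpha_N$ and $\beta_N$ gives \eqref{BCresult}. The two radii fluctuate on different scales, namely $N^{-2/3}(\log N)^{-1/3}$ for $r_+$ and $N^{-2/3}(\log N)^{-2/3}$ for $r_-$. The Hausdorff distance between two convex sets is the uniform distance between their support functions. Hence, with probability tending to one, $r_+(A)-\sqrt2$ is also the Hausdorff distance from $R(A)$ to its limiting disc.
\end{rem}

We deduce Theorem \ref{thm.gumbel} from a more precise statement.

\begin{thm}\label{thm.poisson}
Let $A$ satisfy \eqref{model}. Fix a partition of $[0,2\pi)$ into intervals $J_1,\dots,J_m$ of positive length. Uniformly in $-\infty\le l_i\le0\le u_i\le\infty$,
\begin{multline}\label{poisson}
\PP\big(l_i\le\xi(\theta)\le u_i\ \text{ for all }\theta\in J_i,\ 1\le i\le m\big)\\
=\exp\Big(-\frac{N^{1/6}}{\sqrt{2\pi}}\sum_{i=1}^m|J_i|\big(F_2'(l_i)+F_2'(u_i)\big)\Big)+O\big(e^{-(\log N)^{1/40}}\big),
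\end{multline}
where $F_2'(\pm\infty)=0$.
\end{thm}

\begin{rem}
For $m=1$, this gives the joint distribution of $r_\pm(A)$ with an error below every power of $1/\log N$. Thus all logarithmic corrections to the Gumbel limits are universal, and they can be read off from the tails of $F_2'$.
\end{rem}

\subsection{Proof Strategy}

For a Ginibre matrix,
\begin{equation}\label{pencil}
\HH(\theta)=X\cos\theta+Y\sin\theta
\end{equation}
with independent GUE matrices $X,Y$, and this process is stationary. It was shown in \cite{BC} that $\xi$ decorrelates on the scale $N^{-1/6}$. In the time $t=N^{1/6}\theta$, the slope of $\xi$ is a standard normal variable independent of its value. Rice's formula then gives $\sqrt{2\pi}N^{1/6}F_2'(v)$ as the approximate mean number of upcrossings of a level $v$. This is the exponent in \eqref{poisson}. Following the classical scheme for stationary processes \cite{LLR}, we have to show that extreme excursions occur one at a time and that distant ones are independent.

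The first point is the main one. It involves times below the correlation scale, while the estimates of \cite{BC} leave open the range $N^{-\varepsilon}\le t\le N^\varepsilon$. We prove that $\xi$ is essentially concave near its high values and convex near its low values, and that it rarely returns to an extreme level after leaving it. For high values this follows from determinantal formulas. A low value is a collective event, in which many eigenvalues are pressed against a wall. We use a loop equation with a hard wall (cf.\ \cite{BEMN}) to show that their Stieltjes transform is then unusually large. A Schur complement turns this into an upward push on the largest eigenvalue.

For the second point, two-angle estimates are not enough, and any three of the matrices \eqref{pencil} are linearly dependent. We bound the covariance between arbitrary functions of $\xi$ on two separated sets of angles by overlaps of top eigenvectors. This use of Gaussian interpolation is in the spirit of Berman's inequality \cite{LLR} and of Chatterjee's work on chaos \cite{Ch}. For related results on the decay of overlaps, see \cite{BLZ,CEHK}.

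General entries are handled by a Green function comparison at the edge, a method going back to \cite{EYY}. We compare all angles at once through a smoothed maximum, a device used in \cite{CCK} and, for extremal eigenvalue statistics, in \cite{LLM}.

\subsection{Notations}

The constants $c,C>0$ may depend on the $C_k$ and on the partition, and $N$ is always large. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. An event holds \emph{with very high probability} (w.v.h.p.) if its complement has probability $O(N^{-D})$ for every $D$. We set
\[
L=\log N,\qquad h=L^{1/4},\qquad K=L^{1/40},\qquad \varphi=\exp(L^{1/30}),\qquad T=2\pi N^{1/6}.
\]
Note that $L^Ce^{CK}=\varphi^{o(1)}$ and $\log\varphi=o(L^{1/16})$.

A GUE matrix $X$ has density proportional to $e^{-N\Tr X^2/2}$. The \emph{rescaled eigenvalues} of a Hermitian matrix are $x_j=N^{2/3}(\lambda_j-2)$, in decreasing order. Let $\rho_{\rm sc}$ be the semicircle density on $[-2,2]$ and $m_{\rm sc}$ its Stieltjes transform, so that $|m_{\rm sc}(z)+1|\lesssim|z-2|^{1/2}$ near $2$. By rigidity \cite[Theorem 2.2]{EYY}, a GUE matrix satisfies w.v.h.p.
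\begin{equation}\label{rigidity}
\|X\|\le3,\qquad |x_1|\le\varphi,\qquad \sup_{E}\Big|\#\{j:\lambda_j\le E\}-N\int_{-\infty}^E\rho_{\rm sc}\Big|\le\varphi.
\end{equation}

\subsection{Outline}

Section \ref{s.main} derives both theorems from four propositions. These concern the tails, the correlation regime, the decorrelation regime and the comparison, and they are proved in Sections \ref{s.tail}--\ref{s.gft}. Section \ref{s.discussion} lists some questions that remain open.

\section{Proof of Theorems \ref{thm.gumbel} and \ref{thm.poisson}}\label{s.main}

We treat the two radii together, using a sign $\sigma=\pm$. Define
\[
s_+=\tfrac14\alpha_N^{2/3},\qquad \kappa_+=2\sqrt{s_+},\qquad s_-=\beta_N^{1/3},\qquad \kappa_-=\tfrac14s_-^2,
\]
so that $s_+\asymp\kappa_-\asymp L^{2/3}$ and $s_-\asymp\kappa_+\asymp L^{1/3}$. Further, let
\begin{gather*}
Z_\sigma(t)=\kappa_\sigma\big(\sigma\xi(N^{-1/6}t)-s_\sigma\big),\\
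v_\sigma(x)=\sigma\Big(s_\sigma+\frac x{\kappa_\sigma}\Big),\qquad
\Lambda_\sigma(x)=\sqrt{2\pi}N^{1/6}F_2'(v_\sigma(x)).
\end{gather*}
The process $Z_\sigma$ has period $T$, and its level $x$ corresponds to the level $v_\sigma(x)$ of $\xi$. In Propositions \ref{pro.tail}--\ref{pro.dec} and in Lemma \ref{lem.block}, $A$ is a Ginibre matrix.

\begin{pro}[Tails]\label{pro.tail}
Uniformly in $|x|\le2h$, we have $\Lambda_\sigma(x)=(1+o(1))e^{-x}$, $|\Lambda_\sigma'(x)|\le L^2e^{-x}$, and
\begin{equation}\label{tail}
\frac{T\kappa_\sigma}{\sqrt{2\pi}}\,\PP(Z_\sigma(0)\ge x)=\int_x^\infty\Lambda_\sigma+O(N^{-1/7})=(1+o(1))e^{-x}.
\end{equation}
Moreover, $F_2'(\sigma s')\lesssim F_2'(\sigma s)$ whenever $0\le s\le s'$.
\end{pro}

Next, put
\[
p_{\sigma\sigma'}(t)=\PP\big(Z_\sigma(0)\ge-2K,\ Z_{\sigma'}(t)\ge-2K\big),\qquad d_\sigma=\frac{\sqrt h}{8\kappa_\sigma}=o(1).
\]
If $f_k,g_k$ are the Wiener chaos components of two square integrable functions $f,g$ of a GUE matrix, then $\E f(\HH(0))g(\HH(\theta))=\sum_k(\cos\theta)^k\,\E f_kg_k$. Consequently,
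\begin{equation}\label{chaos}
p_{\sigma\sigma}\text{ is nonincreasing on }[0,T/4],\qquad p_{+-}\le p_{++}+p_{--}\text{ on }[0,T/4].
\end{equation}

\begin{pro}[Correlation Regime]\label{pro.cor}
\leavevmode

\noindent(i) Almost surely $Z_\sigma$ is smooth. For each $t$, the variable $Z_\sigma'(t)/\kappa_\sigma$ is standard normal and independent of $Z_\sigma(t)$. The event $\Omega=\{\sup_t|Z_\sigma'(t)|\le\kappa_\sigma L^{3/5}\}$, which does not depend on $\sigma$, holds w.v.h.p.

\noindent(ii) $\E\big[\one(Z_\sigma(0)\ge-h)\,(Z_\sigma''(0))_+\big]\le N^{-1/6}\exp(-cL^{1/3})$.

\noindent(iii) $p_{\sigma\sigma}(d_\sigma)\le N^{-1/6}\exp(-cL^{1/16})$.
\end{pro}

\begin{pro}[Decorrelation Regime]\label{pro.dec}
Let $S,S'$ be sets of at most $N^2$ angles each, at distance at least $N^{-1/6}d>0$ from one another on the circle. Let $\Phi\in C^1(\R^S)$ and $\Psi\in C^1(\R^{S'})$ satisfy $\|\nabla\Phi\|_1\le1$ and $\|\nabla\Psi\|_1\le1$ everywhere. Then
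\[
\big|\Cov\big(\Phi(\xi|_S),\Psi(\xi|_{S'})\big)\big|\lesssim\varphi^6d^{-4}\,\E\|\nabla\Phi(\xi|_S)\|_1+N^{-10}.
\]
\end{pro}

By mollification, the bound $C(\varphi^6d^{-4}+N^{-10})$ holds for all $\Phi,\Psi$ that are $1$-Lipschitz in the supremum norm.

\begin{pro}[Comparison]\label{pro.gft}
There is an $\varepsilon\in(0,1)$ with the following property. Let $A$ and $\widetilde A$ satisfy \eqref{model}, with associated processes $\xi$ and $\widetilde\xi$. For any set $S$ of at most $N^3$ angles and any $l_\theta,u_\theta\in[-N^\varepsilon,N^\varepsilon]$,
\[
\PP\big(l_\theta\le\xi(\theta)\le u_\theta\ \forall\theta\in S\big)\le
\PP\big(l_\theta-N^{-\varepsilon}\le\widetilde\xi(\theta)\le u_\theta+N^{-\varepsilon}\ \forall\theta\in S\big)+N^{-\varepsilon}.
\]
\end{pro}

We first use these propositions to find the tail of the maximum over a short interval.

\begin{lem}\label{lem.block}
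Let $I$ be an interval of length $\ell\in[T\varphi^{-3},T\varphi^{-1}]$, and let $M_\sigma=\sup_IZ_\sigma$. Uniformly in $|x|\le K+2$,
\begin{gather}
\PP(M_\sigma>x)=\frac\ell T\big(\Lambda_\sigma(x)+O(\varphi^{-1/3})\big),\label{block1}\\
\PP(M_+>-K-2,\ M_->-K-2)\le\frac\ell T\varphi^{-1/3}.\label{block2}
\end{gather}
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function that increases from $0$ to $1$ on $[-2K-1,-2K]$, with $\chi'\le2$. Apply Proposition \ref{pro.dec} to $\chi(Z_\sigma(0))/2\kappa_\sigma$ and $\chi(Z_\sigma(t))/2\kappa_\sigma$. Together with \eqref{tail}, this gives
\[
p_{\sigma\sigma}(t)\le\varphi^{o(1)}N^{-1/3}+\varphi^7N^{-1/6}t^{-4},\qquad 0<t\le T/4.
\]
We use this for $t\ge\varphi^3$. For $d_\sigma\le t\le\varphi^3$ we use Proposition \ref{pro.cor}(iii) and \eqref{chaos}. The result is
\begin{equation}\label{pint}
\int_{d_\sigma}^{2\ell}p_{\sigma\sigma}(t)\,\dd t\le T^{-1}\varphi^{-1+o(1)}.
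\end{equation}

Take $I$ closed, drop the index $\sigma$, and let $|x|\le K+3$. Instead of counting upcrossings of one level, we consider the positive variation of $(Z-x)_+$,
\[
W=\int_I\one(Z\ge x)(Z')_+\,\dd t.
\]
By Proposition \ref{pro.cor}(i) and \eqref{tail},
\begin{equation}\label{EW}
\E W=\frac{\ell\kappa}{\sqrt{2\pi}}\PP(Z(0)\ge x)=\frac\ell T\Big(\int_x^\infty\Lambda+O(N^{-1/7})\Big).
\end{equation}
If $t_0$ is the left endpoint of $I$, then
\begin{equation}\label{Wlower}
(M-x)_+\le W+(Z(t_0)-x)_+,
\end{equation}
and the last term has mean at most $N^{-1/6+o(1)}$ by \eqref{rigidity} and \eqref{tail}. In the other direction, we claim that on $\Omega$
\begin{equation}\label{Wupper}
W\le(M-x)_++L^4U_1+L^2U_2+U_3,
\end{equation}
where
\begin{gather*}
U_1=\int_I\int_{d\le|t'-t|\le2\ell}\one\big(Z(t)\ge-2K,\ Z(t')\ge-2K\big)\,\dd t'\,\dd t,\\
U_2=\int_I\one(Z\ge-h)\big(|Z'|-2\kappa\sqrt h\big)_+\,\dd t,\qquad
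U_3=\int_I\one(Z\ge-h)(Z'')_+\,\dd t.
\end{gather*}
Let $\mathcal E=\{t\in I:Z(t)\ge x\}$, which we may assume to be nonempty, and let $J=[t_1,t_2]$ be its convex hull. On $\Omega$ we have $|Z'|\le L^2$, hence $W\le L^2|\mathcal E|$. There are three cases.

\emph{Case 1: $|J|>2d$.} Every $t\in\mathcal E$ is at distance more than $d$ from one of the endpoints of $J$. On the interval of length $L^{-2}$ just beyond that endpoint, $Z\ge x-1\ge-2K$. Thus $U_1\ge L^{-2}|\mathcal E|$, and $W\le L^4U_1$.

\emph{Case 2: $|J|\le2d$ and $\min_JZ<-h$.} Then $\int_J\one(Z\ge-h)|Z'|\ge h+x$. Since $2\kappa\sqrt h\,|J|\le h/2$, we get $U_2\ge h/2+x\ge1$, and $W\le L^2\le L^2U_2$.

\emph{Case 3: $|J|\le2d$ and $\min_JZ\ge-h$.} Let $t_*\in J$ be a point with $Z(t_*)=M$. Integrating $Z''$ from $t_*$ shows that $Z'\ge-U_3$ on $[t_1,t_*)$ and $Z'\le U_3$ on $(t_*,t_2]$. Therefore $W\le M-Z(t_1)+|J|U_3\le M-x+U_3$.

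This proves \eqref{Wupper}. By \eqref{pint}, $\E U_1\le(\ell/T)\varphi^{-1+o(1)}$. With $g$ standard normal, Proposition \ref{pro.cor}(i) and \eqref{tail} give
\[
\E U_2=\ell\kappa\,\PP(Z(0)\ge-h)\,\E(|g|-2\sqrt h)_+\lesssim\frac\ell Te^{-h}.
\]
Proposition \ref{pro.cor}(ii) gives $\E U_3\lesssim(\ell/T)\exp(-cL^{1/3})$. The event $\Omega^c$ contributes a negligible amount to $\E W$, because $\E W^2\le N^C$. So \eqref{EW}--\eqref{Wupper} yield
\[
\int_x^\infty\PP(M>y)\,\dd y=\E(M-x)_+=\frac\ell T\Big(\int_x^\infty\Lambda+O(\varphi^{-1+o(1)})\Big).
\]
The integrand on the left is monotone, and $|\Lambda'|\le\varphi^{o(1)}$ on $[-K-3,K+3]$. Taking left and right difference quotients with step $\varphi^{-1/2}$ proves \eqref{block1}.

Finally, suppose that $\Omega$ holds and that $Z_+(t),Z_-(t')>-K-2$ for some $t,t'\in I$. The corresponding values of $\xi$ differ by at least $s_+$, so $|t-t'|\ge s_+L^{-3/5}\ge2$. Within distance $L^{-2}$ of $t$ and $t'$ respectively, $Z_+$ and $Z_-$ stay above $-2K$. By Markov's inequality, the probability in \eqref{block2} is at most $2L^4\ell\int_1^{2\ell}p_{+-}+\PP(\Omega^c)$. Now apply \eqref{chaos} and \eqref{pint}.
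\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.poisson}]
Write $u_i=v_+(x_{i,+})$ and $l_i=v_-(x_{i,-})$, and let $P_A(\mathbf x)$ be the probability in \eqref{poisson}. We have to show that
\begin{equation}\label{goal}
P_A(\mathbf x)=\exp\Big(-\sum_{i,\sigma}\frac{|J_i|}{2\pi}\Lambda_\sigma(x_{i,\sigma})\Big)+O(e^{-K}).
\end{equation}

\textbf{Gaussian case, $|x_{i,\sigma}|\le K+1$.} Cut each $N^{1/6}J_i$ into intervals with lengths in $[T/2\varphi,T/\varphi]$. From the right end of each, remove a fraction $1/\varphi$ of its length. This leaves $n\le2\varphi$ blocks $I_1,\dots,I_n$, at mutual distance at least $T/2\varphi^2$ on the circle. By \eqref{block1}, the probability that a constraint is violated on one of the removed pieces is at most $\varphi^{-1+o(1)}$.

Let $y_{k,\sigma}$ be the levels imposed on $I_k$, and let $\mathcal A_k$ be the event that $\sup_{I_k}Z_\sigma\le y_{k,\sigma}$ for both signs. Lemma \ref{lem.block} gives
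\begin{equation}\label{pik}
\pi_k:=\PP(\mathcal A_k^c)=\frac{|I_k|}T\Big(\sum_\sigma\Lambda_\sigma(y_{k,\sigma})+O(\varphi^{-1/3})\Big)\le\varphi^{-1+o(1)}.
\end{equation}
Choose a grid $S_k\subset I_k$ of mesh $1/N$. Let $\chi$ equal $1$ on $(-\infty,0]$ and $0$ on $[1/\varphi,\infty)$, and be linear in between. Put
\[
\Phi_k=\chi\Big(\max_\sigma\max_{t\in S_k}\big(Z_\sigma(t)-y_{k,\sigma}\big)\Big).
\]
On $\Omega$, we can have $\Phi_k\ne\one(\mathcal A_k)$ only if $\sup_{I_k}Z_\sigma-y_{k,\sigma}\in(0,2/\varphi]$ for some $\sigma$. Hence $\sum_k\E|\Phi_k-\one(\mathcal A_k)|\lesssim\varphi^{-1/3}$ by \eqref{block1}. As functions of $\xi$, the $\Phi_k$ and their products are $\varphi^3$-Lipschitz in the supremum norm. Proposition \ref{pro.dec} therefore gives
\[
\Big|\E\prod_k\Phi_k-\prod_k\E\Phi_k\Big|\le\sum_k\Big|\Cov\Big(\Phi_k,\prod_{j>k}\Phi_j\Big)\Big|\le\varphi^CN^{-2/3}.
\]
It follows that $P_A(\mathbf x)=\prod_k(1-\pi_k)+O(\varphi^{-1/3})$. The product differs from $\exp(-\sum_k\pi_k)$ by at most $\sum_k\pi_k^2\le\varphi^{-1+o(1)}$. Inserting \eqref{pik} proves \eqref{goal}.

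\textbf{General case, $|x_{i,\sigma}|\le K$.} W.v.h.p.\ $\|A\|\lesssim1$ (see \eqref{wignorm} below), and then $\xi$ is $N$-Lipschitz. Apply Proposition \ref{pro.gft} in both directions to $A$ and a Ginibre matrix $\widetilde A$, on a grid of mesh $N^{-2}$ in each $J_i$. We obtain
\[
P_{\widetilde A}(\mathbf x-N^{-\varepsilon/2})-2N^{-\varepsilon}\le P_A(\mathbf x)\le P_{\widetilde A}(\mathbf x+N^{-\varepsilon/2})+2N^{-\varepsilon},
\]
where the shifts act on every coordinate. Now \eqref{goal} follows from the Gaussian case and the bound on $\Lambda_\sigma'$.

\textbf{Remaining levels.} The case $x_{i,\sigma}\equiv K$ shows that $\PP(\max_{\sigma,t}Z_\sigma(t)>K)\lesssim e^{-K}$. By Proposition \ref{pro.tail}, $\Lambda_\sigma(x)\lesssim e^{-K}$ for $x\ge K$. So lowering to $K$ all levels that exceed $K$ changes both sides of \eqref{goal} by $O(e^{-K})$. Suppose that afterwards some $x_{i,\sigma}<-K$. Since $l_i\le0\le u_i$, Proposition \ref{pro.tail} gives $\Lambda_\sigma(x_{i,\sigma})\gtrsim e^K$, and the right side is $O(e^{-K})$. So is the left side, as one sees by raising all such levels to $-K$.
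\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.gumbel}]
Fix a partition, and let $M_{i,\sigma}$ be the supremum of $Z_\sigma$ on $N^{1/6}J_i$. By \eqref{goal} and Proposition \ref{pro.tail}, the $2m$ variables $\exp(-M_{i,\sigma})$ converge jointly to independent exponential variables with rates $|J_i|/2\pi$. For each $\sigma$, the minimum over $i$ of the limiting variables is exponential with rate one. It is independent of the minimizing index, which equals $i$ with probability $|J_i|/2\pi$. By \eqref{support}, $\mathcal G_\sigma=\max_iM_{i,\sigma}$ with probability tending to one. Since the partition is arbitrary, the theorem follows.
\end{proof}

\section{Tail Estimates: Proof of Proposition \ref{pro.tail}}\label{s.tail}

We recall from \cite{TW} that $F_2'(s)=F_2(s)\int_s^\infty q^2$. Here $q>0$ is the Hastings--McLeod function \cite{HM}, for which $q(s)/\Ai(s)\to1$ and $q(-s)/\sqrt{s/2}\to1$ as $s\to\infty$. By \cite{DIK,BBD},
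\[
F_2(-s)=(1+o(1))\,2^{1/24}e^{\zeta'(-1)}s^{-1/8}e^{-s^3/12}.
\]
It follows that $|F_2''(s)|\lesssim(1+s^2)F_2'(s)$ on $\R$ and that, as $s\to\infty$,
\begin{gather*}
F_2'(s)=(1+o(1))\frac{e^{-\frac43s^{3/2}}}{8\pi s}=(1+o(1))\,2\sqrt s\,(1-F_2(s)),\\
F_2'(-s)=(1+o(1))\frac{s^2}4F_2(-s).
\end{gather*}
As $F_2'$ is positive and continuous, this gives the last assertion of the proposition. For $|x|\le2h$ we have
\[
\tfrac43v_+(x)^{3/2}=\tfrac16\alpha_N+x+O(h^2/L),\qquad \tfrac1{12}|v_-(x)|^3=\tfrac1{12}\beta_N+x+O(h^2/L),
\]
while $v_+(x)=(1+o(1))L^{2/3}/4$ and $|v_-(x)|=(1+o(1))(2L)^{1/3}$. Also,
\[
e^{-\alpha_N/6}=\sqrt{2\pi}\,N^{-1/6}L^{2/3},\qquad e^{-\beta_N/12}=2^{5/6}\pi^{-1/2}e^{-\zeta'(-1)}N^{-1/6}L^{-5/8}.
\]
Substituting, we find that both $\Lambda_\sigma(x)$ and $\int_x^\infty\Lambda_\sigma$ equal $(1+o(1))e^{-x}$. The bound on $\Lambda_\sigma'$ follows from that on $F_2''$. To complete the proof of \eqref{tail}, it suffices to show that for the GUE
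\begin{equation}\label{kolm}
\sup_{v\ge-2L^{1/3}}|\PP(x_1\le v)-F_2(v)|\le N^{-1/3+o(1)}.
\end{equation}

A sharper bound is proved in \cite{JM} for $v$ bounded below, and we adapt that argument. Let $\phi_k$ be the orthonormal Hermite functions, so that $\phi_k''(r)=(r^2-2k-1)\phi_k(r)$. With $\delta_N=2^{-1/2}N^{-1/6}$, put
\[
\psi_i(x)=(2N)^{1/4}\delta_N\,\phi_{N-i}(\sqrt{2N}+\delta_Nx),\qquad i=0,1.
\]
The points $x_j$ are determinantal with the projection kernel \cite[Section 3]{JM}
\begin{equation}\label{kernel}
\mathcal K_N(x,y)=\frac12\int_0^\infty\big(\psi_0(x+z)\psi_1(y+z)+\psi_1(x+z)\psi_0(y+z)\big)\dd z.
\end{equation}
Replacing both $\psi_i$ by $\Ai$ gives the Airy kernel $\mathcal K_{\Ai}$. By \cite[Proposition 1]{JM}, after a shift of the argument by $O(N^{-1/3})$, we have for $x\ge0$
\begin{equation}\label{PR}
|\psi_i(x)|+|\psi_i'(x)|\lesssim e^{-x},\qquad |(\psi_i-\Ai)(x)|+|(\psi_i-\Ai)'(x)|\lesssim N^{-1/3}e^{-x/2}.
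\end{equation}
The Hermite equation becomes $\psi_i''=\big(x+\frac14N^{-2/3}x^2+(i-\frac12)N^{-1/3}\big)\psi_i$. We compare it with $\Ai''=x\Ai$ and apply Gronwall's inequality, starting at $x=0$. This gives $|\psi_i-\Ai|\le N^{-1/3}\exp(CL^{2/3})$ on $[-2L^{1/3},0]$.

The operator from $L^2(0,\infty)$ to $L^2(v,\infty)$ with kernel $\psi(x+z)$ has squared Hilbert--Schmidt norm $\int_v^\infty(x-v)\psi(x)^2\dd x$. By \eqref{kernel}, the trace norm of $\mathcal K_N-\mathcal K_{\Ai}$ on $L^2(v,\infty)$ is therefore at most $N^{-1/3+o(1)}$. Finally, trace class operators $0\le B_0,B_1\le1$ satisfy
\[
|\det(1-B_0)-\det(1-B_1)|\le\Tr|B_0-B_1|.
\]
Indeed, one differentiates along the segment from $B_0$ to $B_1$, on which the adjugate of $1-B$ has norm at most one. The two terms in \eqref{kolm} are the Fredholm determinants of $\mathcal K_N$ and $\mathcal K_{\Ai}$ on $L^2(v,\infty)$, so the proof is complete.\qed

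\section{Correlation Regime: Proof of Proposition \ref{pro.cor}}\label{s.cor}

\subsection{Slope and curvature}

The Hermitian matrices with a repeated eigenvalue form a real algebraic set of codimension three. The pairs $(X,Y)$ for which the curve \eqref{pencil} meets this set thus have codimension at least two. So $\omega(t):=\xi(N^{-1/6}t)$ is almost surely smooth. Let $\bu_j$ be the eigenvectors of $X$ and $x_j$ its rescaled eigenvalues, and put $g_j=\sqrt N\langle\bu_j,Y\bu_1\rangle$. The $g_j$ are independent of each other and of $X$. The variable $g_1$ is standard normal, and $|g_j|^2$ is exponential with mean one for $j\ge2$. Since $\HH'(0)=Y$ and $\HH''(0)=-X$, perturbation theory gives
\begin{equation}\label{curv}
\omega'(0)=g_1,\qquad \omega''(0)=2\sum_{j\ge2}\frac{|g_j|^2}{x_1-x_j}-2N^{1/3}-N^{-1/3}x_1.
\end{equation}
By stationarity, the analogous formulas hold at every $t$. In particular, $\omega''\ge-6N^{1/3}$ everywhere if $\|X\|,\|Y\|\le3$. For $t_1\le t\le t_2$ with $t_2-t_1\le1/N$, we then have $\omega'(t_1)-1\le\omega'(t)\le\omega'(t_2)+1$. By a union bound, w.v.h.p.\ $|\omega'|\le L^{3/5}-1$ on a grid of mesh $1/N$. This proves (i).

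\subsection{High excursions}

We prove (ii) and (iii) for $\sigma=+$. Let $s=v_+(x)$, with $x=-h$ for (ii) and $x=-2K$ for (iii), and let $n=\#\{j:x_j\ge s\}$. For a determinantal process with a Hermitian kernel, $\PP(n=0)\le e^{-\E n}$. Hence \eqref{tail} gives
\begin{equation}\label{En}
\E n\lesssim N^{-1/6}e^{-x}.
\end{equation}

\begin{proof}[Proof of (ii)]
On $\{x_1\ge s\}$, formula \eqref{curv} gives $(\omega''(0))_+\le2e^{Q}+2Q'$, where
\[
Q=\sum_{j:\,x_j\le s/2}\frac{|g_j|^2}{s-x_j}-N^{1/3},\qquad Q'=\sum_{j\ge2:\,x_j>s/2}\frac{|g_j|^2}{x_1-x_j}.
\]
Let $\rho_k$ be the correlation functions of the $x_j$. By Hadamard's inequality, $\rho_k\le\rho_1^{\otimes k}$. Put $f(y)=\one(y\le s/2)/(s-1-y)$. Integrating out the $g_j$ and expanding the product, we get
\[
\E\big[\one(x_1\ge s)e^Q\big]\le e^{-N^{1/3}}\,\E\Big[n\prod_j(1+f(x_j))\Big]\le\E n\cdot\exp\Big(\int f\rho_1-N^{1/3}\Big).
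\]
The mean counting function of the GUE differs from $N\int_{-\infty}^E\rho_{\rm sc}$ by $O(1)$, uniformly in $E$ \cite{GT}. Since $f$ has total variation $O(1/s)$,
\[
\int f\rho_1=-N^{1/3}m_{\rm sc}\big(2+N^{-2/3}(s-1)\big)+O(1)=N^{1/3}-\sqrt s+O(1).
\]
Thus $\E[\one(x_1\ge s)e^Q]\lesssim e^{-\sqrt s}\,\E n$.

By \eqref{kernel} and \eqref{PR}, $\rho_1(y)\lesssim e^{-2y}$ and $\rho_2(y,y')\lesssim|y-y'|e^{-y}$ for $y,y'\ge0$. We use the second bound when $|y-y'|\le1/N$, and $\rho_2\le\rho_1^{\otimes2}$ otherwise. This gives
\[
\E\big[\one(x_1\ge s)Q'\big]\le\int_s^\infty\!\!\int_{s/2}^\infty\frac{\rho_2(y,y')}{|y-y'|}\,\dd y'\dd y\lesssim N^{-1}+Le^{-s/2}\,\E n.
\]
Now (ii) follows from \eqref{En}, because $\sqrt s\asymp L^{1/3}$ and $h=o(L^{1/3})$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\theta=N^{-1/6}d_+$ and $a=\cos\theta=e^{-\tau}$, so that $\theta^2/2\le\tau\le N^{-1/3}$. Let $n'$ be the analogue of $n$ for $\HH(\theta)$. As observed in \cite{BC}, the pair $(\HH(0),\HH(\theta))$ is a two-time marginal of the stationary Hermitian Ornstein--Uhlenbeck process. Its eigenvalues are determinantal with the extended Hermite kernel \cite{EM,TW2}, which gives
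\[
\Cov(n,n')=\sum_{k<N\le l}a^{l-k}\langle\phi_k,\chi\phi_l\rangle^2,\qquad \chi=\one_{[r_0,\infty)},\quad r_0=\sqrt{2N}+\delta_Ns.
\]
Let $\mathcal M$ be the operator with $\mathcal M\phi_l=a^l\phi_l$. Since $\E n=\sum_{k<N}\|\chi\phi_k\|^2$,
\[
\Cov(n,n')\le a^{-N}\sum_{k<N}\langle\chi\phi_k,\mathcal M\chi\phi_k\rangle\le a^{-N}\|\chi\mathcal M\chi\|\,\E n.
\]
By Mehler's formula, $\mathcal M$ has the kernel
\[
\frac1{\sqrt{\pi(1-a^2)}}\exp\Big(-\frac{1-a}{1+a}\frac{(r+r')^2}4-\frac{1+a}{1-a}\frac{(r-r')^2}4\Big).
\]
Schur's test gives $\|\chi\mathcal M\chi\|\le2\exp(-r_0^2\tanh(\tau/2))$. We have $r_0^2\ge2N+2N^{1/3}s$ and $\tanh(\tau/2)\ge\tau/2-\tau^3/24$, so
\[
a^{-N}\|\chi\mathcal M\chi\|\lesssim e^{-N^{1/3}\tau s}\le e^{-sd_+^2/2}\le e^{-ch}.
\]
Therefore $p_{++}(d_+)\le\E nn'\lesssim(\E n)^2+e^{-ch}\E n$, and (iii) follows from \eqref{En}.
\end{proof}

\subsection{Low excursions}

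We turn to $\sigma=-$. Let $v=-s=v_-(x)$, again with $x=-h$ for (ii) and $x=-2K$ for (iii). Thus $s=(1+o(1))s_-$. Write $F(u)=\PP(x_1\le u)$, and let $\E_v$ denote expectation conditional on $x_1\le v$.

The largest eigenvalue is a convex function of the matrix, so $F$ is log-concave by Pr\'ekopa's theorem \cite{Pr}. Hence $(\log F)'(v)$ lies between the left and right difference quotients with step $1/\kappa_-$. By \eqref{tail}, both equal $(1+o(1))\kappa_-$. We conclude that
\begin{equation}\label{hazard}
k:=\frac{F'(v)}{F(v)}=(1+o(1))\frac{s^2}4,\qquad F(v-y)\le e^{-ky}F(v)\quad(y\ge0).
\end{equation}

For $y>0$ and a finite collection $\nu=(\nu_j)$ of points in $(-\infty,v]$, define
\[
Q_y(\nu)=\sum_j\frac{\mathsf e_j}{v+y-\nu_j}-N^{1/3},\qquad
\Pi_y(\nu)=e^{yN^{1/3}}\prod_j\Big(1-\frac y{v+2y-\nu_j}\Big).
\]
Here the $\mathsf e_j$ are independent exponential variables of mean one, independent of $\nu$. Then
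\begin{equation}\label{laplace}
\E\big[e^{-yQ_y(\nu)}\,\big|\,\nu\big]=\Pi_y(\nu).
\end{equation}
Each factor in the product lies in $[1/2,1)$ and decreases in $\nu_j$. The next lemma quantifies the accumulation of eigenvalues at the wall.

\begin{lem}\label{lem.wall}
If $10^4s^{-2}\le y\le1/2$, then $\E_v\Pi_y(x_1,\dots,x_N)\le e^{-s\sqrt y/5}$.
\end{lem}

\begin{proof}
Under the conditioning, the unordered points have a density $p$ on $(-\infty,v]^N$ proportional to $\prod_{i<j}(x_i-x_j)^2\prod_je^{-V(x_j)}$, where $V'(z)=2N^{1/3}+N^{-1/3}z$. This orthogonal polynomial ensemble is determinantal with a projection kernel. Consequently,
\begin{equation}\label{dpp}
\Var_v\sum_jf(x_j)\le\E_v\sum_jf(x_j)^2,\qquad \E_v\prod_j(1-f(x_j))\le\exp\Big(-\E_v\sum_jf(x_j)\Big),
\end{equation}
where the second inequality requires $0\le f\le1$.

For any $y>0$, let $z=v+y$ and $\mathcal S=\sum_j(z-x_j)^{-1}$. We integrate $\sum_i\partial_i\big(p/(z-x_i)\big)$ over $(-\infty,v]^N$. The boundary terms add up to $k/y$, so
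\[
\frac ky=\E_v\Big[\mathcal S^2-\sum_i\frac{V'(x_i)}{z-x_i}\Big]=\E_v\big[\mathcal S^2-V'(z)\mathcal S\big]+N^{2/3}.
\]
Completing the square gives
\[
\E_v\big(\mathcal S-\tfrac12V'(z)\big)^2=w(y):=\frac ky+z+\frac{z^2}{4N^{2/3}}.
\]
The function $\mu(y)=\E_v\mathcal S-\frac12V'(z)$ is convex and decreasing, and $\Var_v\mathcal S\le-\mu'(y)$ by \eqref{dpp}. Therefore
\begin{equation}\label{riccati}
\mu^2\le w\le\mu^2-\mu'.
\end{equation}
For $y\le1$ we have $w(y)=(1+o(1))s^2/4y$ by \eqref{hazard}. Convexity and the first inequality in \eqref{riccati} give
\[
-\mu'(y)\le\frac2y\big(\mu(y/2)-\mu(y)\big)\le\frac2y\big(\sqrt{w(y/2)}+\sqrt{w(y)}\big)\le3sy^{-3/2}.
\]
If also $s\sqrt y\ge100$, the second inequality in \eqref{riccati} yields $|\mu(y)|\ge0.4\,s/\sqrt y>\sqrt s$. On the other hand, $\mu(y)\ge\mu(s)\ge-\sqrt{w(s)}=-\sqrt{k/s}\ge-\sqrt s$. This determines the sign:
\[
\mu(y)\ge0.4\,s/\sqrt y,\qquad 10^4s^{-2}\le y\le1.
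\]
Finally, the second inequality in \eqref{dpp} bounds $\E_v\Pi_y$ by $\exp\big(-y\mu(2y)+O(ysN^{-1/3})\big)$. Since $0.4/\sqrt2>1/5$, the lemma follows.
\end{proof}

\begin{proof}[Proof of (ii)]
On $\{x_1\le v\}$, formula \eqref{curv} gives $\omega''(0)\ge2Q$, where $Q=Q_{1/2}(x_2,\dots,x_N)$ and $\mathsf e_j=|g_j|^2$. Hence $(-\omega''(0))_+\le4e^{-Q/2}$. By \eqref{laplace} and Lemma \ref{lem.wall},
\[
\E_v(-\omega''(0))_+\le8\,\E_v\Pi_{1/2}(x_1,\dots,x_N)\le8e^{-s/8}.
\]
Multiplying by $\kappa_-F(v)\lesssim N^{-1/6}e^h$ proves (ii), since $s\asymp L^{1/3}$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\theta=N^{-1/6}d_-$, $a=\cos\theta$, $b=\sin\theta$ and $y=N^{1/6}b$. Then $y=(1+o(1))d_-$, so $s\sqrt y\asymp L^{1/16}$ and Lemma \ref{lem.wall} applies. In the eigenbasis of $X$, write
\begin{equation}\label{blockform}
X':=aX+bY=\begin{pmatrix}a\lambda_1(X)+bg_1/\sqrt N&b\bw^*\\ b\bw&\mathsf M\end{pmatrix}.
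\end{equation}
Here $g_1$, $\bw$ and $(X,\mathsf M)$ are independent, and $\sqrt N\bw$ is a standard complex Gaussian vector. Let $x'=(x_j')$ and $\nu=(\nu_j)$ be the rescaled eigenvalues of $X'$ and $\mathsf M$. Let $\mathsf e_j$ be the squared moduli of the coordinates of $\sqrt N\bw$ in the eigenbasis of $\mathsf M$.

Put $\delta=e^{-s\sqrt y/10}$. By \eqref{hazard}, Lemma \ref{lem.wall} applied to the GUE matrix $X'$, and Markov's inequality,
\[
p_{--}(d_-)\le(e^{-ky}+\delta)F(v)+\PP(\mathcal B),\qquad
\mathcal B=\{v-y\le x_1\le v,\ x_1'\le v,\ \Pi_y(x')\le\delta\}.
\]
On $\mathcal B$, interlacing gives $x'_{j+1}\le\nu_j\le v$, so $\Pi_y(\nu)\le2\delta$. Moreover, the matrix $2+N^{-2/3}(v+y)-X'$ is positive definite on $\mathcal B$, so the Schur complement of its lower right block is positive. We multiply this scalar inequality by $N^{2/3}$ and use $2-2a=b^2+(1-a)^2$. It becomes
\[
yg_1+y^2Q_y(\nu)<N^{2/3}(1-a)^2+v+y-ax_1.
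\]
The right side is at most $3y$, because $N^{2/3}(1-a)^2\le y^4\le y$ and $-ax_1\le-x_1\le y-v$. We have shown that
\[
\mathcal B\subset\{x_1\le v,\ \nu_1\le v,\ \Pi_y(\nu)\le2\delta\}\cap\{g_1+yQ_y(\nu)<3\}.
\]
The first event on the right depends only on $(X,\mathsf M)$ and has probability at most $F(v)$. On it, the exponential Markov inequality and \eqref{laplace} bound the conditional probability of the second event by $e^{7/2}\Pi_y(\nu)\lesssim\delta$. Thus $p_{--}(d_-)\lesssim(e^{-ky}+\delta)F(v)$. Since $ky\asymp\sqrt h$ and $F(v)\le N^{-1/6}e^{2K}$, this proves (iii).
\end{proof}

\section{Decorrelation Regime: Proof of Proposition \ref{pro.dec}}\label{s.dec}

We begin with a bound on the overlap of top eigenvectors.

\begin{lem}\label{lem.overlap}
Let $X,Y$ be independent GUE matrices, $a\in[-1,1)$ and $b=\sqrt{1-a^2}$. Let $\bu$ and $\bu'$ be unit top eigenvectors of $X$ and $X'=aX+bY$. Then w.v.h.p., with a probability bound uniform in $a$,
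\[
|\langle\bu,\bu'\rangle|^2\le\frac{\varphi^6}{N(1-a)^3}.
\]
\end{lem}

\begin{proof}
Put $\tau=1-a$. We may assume that $\tau\ge\varphi^2N^{-1/3}$, as otherwise the bound exceeds one. Use the decomposition \eqref{blockform}, and let $\eta=\varphi N^{-2/3}$, $z=2+\ii\eta$ and $G=(\mathsf M-z)^{-1}$. All estimates below hold w.v.h.p.

By \eqref{rigidity} for $X'$ and interlacing, the counting function of $\mathsf M$ is within $\varphi+1$ of $N\int_{-\infty}^E\rho_{\rm sc}$. Integration by parts gives
\[
\frac1N\Tr G=m_{\rm sc}(z)+O\Big(\frac\varphi{N\eta}\Big)=-1+O(\varphi N^{-1/3}).
\]
Hence $N^{-2}\Tr GG^*=N^{-2}\eta^{-1}\Im\Tr G\lesssim N^{-2/3}$. Since $\bw$ is Gaussian and independent of $G$, Bernstein's inequality in the eigenbasis of $\mathsf M$ shows that $\bw^*G\bw$ is within $O(L^2N^{-1/3})$ of $N^{-1}\Tr G$. We also have $|g_1|\le L$, $b^2\le2\tau$ and $2a-2+b^2=-\tau^2$. Schur's formula now gives
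\[
\frac1{\langle\bu,(X'-z)^{-1}\bu\rangle}=a\lambda_1(X)+\frac{bg_1}{\sqrt N}-z-b^2\bw^*G\bw=-\tau^2+O(\varphi\tau N^{-1/3}).
\]
The error is $o(\tau^2)$ and the main term is real, so $\Im\langle\bu,(X'-z)^{-1}\bu\rangle\lesssim\varphi N^{-1/3}\tau^{-3}$. This imaginary part is at least $|\langle\bu,\bu'\rangle|^2/2\eta$, because $|\lambda_1(X')-2|\le\eta$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro.dec}]
For Lipschitz functions $f_1,f_2$ of a standard Gaussian vector $\mathbf g$ with independent copy $\widetilde{\mathbf g}$, one has the covariance identity (see \cite{Ch})
\[
\Cov(f_1(\mathbf g),f_2(\mathbf g))=\int_0^1\E\big\langle\nabla f_1(\mathbf g),\nabla f_2\big(r\mathbf g+\sqrt{1-r^2}\,\widetilde{\mathbf g}\big)\big\rangle\,\dd r.
\]
We apply it to $\mathbf g=\sqrt N(X,Y)$, with the Hilbert--Schmidt inner product. A superscript $r$ marks quantities evaluated at the interpolated vector. If $\bu=\bu_\theta$ is the top eigenvector of $\HH(\theta)$, then $\nabla\xi(\theta)=N^{1/6}(\cos\theta\,\bu\bu^*,\sin\theta\,\bu\bu^*)$. The covariance to be estimated therefore equals
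\[
N^{1/3}\int_0^1\sum_{\theta\in S,\,\theta'\in S'}\cos(\theta-\theta')\,\E\Big[\partial_\theta\Phi(\xi|_S)\,\partial_{\theta'}\Psi(\xi^r|_{S'})\,|\langle\bu_\theta,\bu^r_{\theta'}\rangle|^2\Big]\dd r.
\]
The pair $(\HH(\theta),\HH^r(\theta'))$ has the law of $(X,X')$ in Lemma \ref{lem.overlap}, with $a=r\cos(\theta-\theta')$. Here $1-a\gtrsim1-r+N^{-1/3}d^2$. For each fixed $r$, the lemma holds w.v.h.p.\ for all pairs $(\theta,\theta')$ simultaneously. So the absolute value of the covariance is at most
\[
C\varphi^6N^{-2/3}\,\E\|\nabla\Phi(\xi|_S)\|_1\int_0^1\frac{\dd r}{(1-r+N^{-1/3}d^2)^3}+N^{-10}.
\]
The integral is at most $N^{2/3}d^{-4}$, which completes the proof.
\end{proof}

\section{General Entries: Proof of Proposition \ref{pro.gft}}\label{s.gft}

Fix a small $\varepsilon>0$. The constants $C$ in exponents do not depend on $\varepsilon$. Under \eqref{model}, each $\HH(\theta)$ has independent centered entries on and above the diagonal, all of variance $1/N$, with uniformly bounded normalized moments. For such matrices, \cite[Theorem 2.12 and the end of Section 2.2]{BEKYY} state that w.v.h.p.
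\begin{equation}\label{wignorm}
\|\HH(\theta)\|\le2+N^{-2/3+\varepsilon}
\end{equation}
and that, for deterministic unit vectors $\bv,\bw$, the resolvent $G(z)=(\HH(\theta)-z)^{-1}$ satisfies w.v.h.p.
\begin{equation}\label{isolaw}
|\langle\bv,(G(z)-m_{\rm sc}(z))\bw\rangle|\le N^\varepsilon\Big(\sqrt{\frac{\Im m_{\rm sc}(z)}{N\eta}}+\frac1{N\eta}\Big),
\end{equation}
simultaneously for all $z=E+\ii\eta$ with $|E|\le3$ and $N^{-3/4}\le\eta\le1$.

\smallskip
\textbf{Step 1: A smooth observable.} For $|w|\le2N^\varepsilon$, choose a smooth $\chi_w:\R\to[0,1]$ that vanishes outside $(w,4N^\varepsilon)$, equals one on $[w+N^{-\varepsilon},3N^\varepsilon]$, and satisfies $|\chi_w^{(k)}|\lesssim N^{k\varepsilon}$ for $k\le6$. Put $f_w(\lambda)=\chi_w(N^{2/3}(\lambda-2))$, and define
\[
\mathcal Y_{\theta,+}=\Tr f_{u_\theta}(\HH(\theta)),\qquad \mathcal Y_{\theta,-}=1-\Tr f_{l_\theta-N^{-\varepsilon}}(\HH(\theta)).
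\]
We write $\gamma$ for an index in $S\times\{\pm\}$. Fix a smooth $\chi:\R\to[0,1]$ equal to one on $(-\infty,1/2]$ and to zero on $[1,\infty)$, and set
\[
\Phi(\mathbf y)=\chi\Big(\frac1{8L}\log\sum_\gamma e^{8Ly_\gamma}\Big),\qquad \mathcal F(A)=\Phi\big((\mathcal Y_\gamma)_\gamma\big).
\]
If $l_\theta\le\xi(\theta)\le u_\theta$ on $S$, then all $\mathcal Y_\gamma\le0$, and $\mathcal F=1$. Conversely, suppose that $\mathcal F>0$ and that \eqref{wignorm} holds on $S$. Then all $\mathcal Y_\gamma<1$, which forces $l_\theta-N^{-\varepsilon}\le\xi(\theta)\le u_\theta+N^{-\varepsilon}$ on $S$. For $\varepsilon$ small enough, it thus suffices to prove
\begin{equation}\label{gftgoal}
|\E\mathcal F(A)-\E\mathcal F(\widetilde A)|\le N^{-1/6+C\varepsilon}.
\end{equation}
The weights $e^{8Ly_\gamma}/\sum_{\gamma'}e^{8Ly_{\gamma'}}$ add up to one. Differentiation therefore gives a bound that does not involve the number of angles:
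\begin{equation}\label{softmax}
\sum_{\gamma_1,\dots,\gamma_k}|\partial_{\gamma_1}\cdots\partial_{\gamma_k}\Phi|\lesssim L^{k-1},\qquad1\le k\le4.
\end{equation}

\textbf{Step 2: Derivatives.} Let $\eta_0=N^{-2/3}$ and $\mathcal R(z)=G(z)+1$. For deterministic unit vectors, w.v.h.p.
\begin{equation}\label{iso}
|\langle\bv,\mathcal R(E+\ii\eta)\bw\rangle|\le N^{-1/3+C\varepsilon}\frac{\eta_0}{|\eta|},\qquad |E-2|\le4N^\varepsilon\eta_0,\quad0<|\eta|\le\eta_0.
\end{equation}
For $\eta=\eta_0$ this is \eqref{isolaw}. For $0<\eta<\eta_0$, we integrate the inequality
\[
|\partial_\eta\langle\bv,G\bw\rangle|\le\eta^{-1}\big(\Im\langle\bv,G\bv\rangle\,\Im\langle\bw,G\bw\rangle\big)^{1/2}
\]
and use that $\eta\Im\langle\bv,G\bv\rangle$ increases with $\eta$. Negative $\eta$ follow by taking adjoints. By a resolvent expansion at $\eta=\eta_0$, the entrywise form of \eqref{iso} persists, on the same event, if one entry of $A$ is changed by at most $N^{-1/2+\varepsilon}$.

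Let $f=f_w$, and let $\vartheta$ be a smooth cutoff supported in $[-1,1]$ and equal to one near zero. We apply the Helffer--Sj\"ostrand formula to $f'$, with the extension
\[
\widetilde f(E+\ii\eta)=\vartheta(\eta/\eta_0)\sum_{k=0}^4f^{(k+1)}(E)\frac{(\ii\eta)^k}{k!}.
\]
It satisfies $|\bar\partial\widetilde f|\le N^{C\varepsilon}\eta_0^{-6}\eta^4$. With $\varpi(\dd z)=\pi^{-1}\bar\partial\widetilde f(z)\,\dd E\,\dd\eta$, we obtain
\begin{equation}\label{HS}
f'(\HH(\theta))=\int G\,\dd\varpi,\qquad\int\dd\varpi=0,\qquad\int\Big(\frac{\eta_0}{|\eta|}\Big)^4\dd|\varpi|\le N^{C\varepsilon}.
\end{equation}
Fix $(i,j)$, and let each of $\partial_1,\dots,\partial_k$ be the derivative in $\Re a_{ij}$ or in $\Im a_{ij}$. The matrices $\Delta_p=\partial_p\HH(\theta)$ are deterministic, bounded, and supported on the positions $(i,j)$ and $(j,i)$. For $1\le k\le4$,
\begin{equation}\label{deriv}
\partial_1\cdots\partial_k\Tr f(\HH(\theta))=(-1)^{k-1}\sum_\pi\int\Tr\big(G\Delta_1G\Delta_{\pi(2)}\cdots G\Delta_{\pi(k)}\big)\dd\varpi,
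\end{equation}
where $\pi$ runs over the permutations of $\{2,\dots,k\}$. Substitute $G=\mathcal R-1$. The term without any $\mathcal R$ integrates to zero. By \eqref{iso} and \eqref{HS}, a term with $p\ge1$ factors $\mathcal R$ contributes $O(N^{-p/3+C\varepsilon})$. With \eqref{softmax} and the chain rule, we get w.v.h.p.
\begin{equation}\label{derbound}
|\partial_1\cdots\partial_k\mathcal Y_\gamma|+|\partial_1\cdots\partial_k\mathcal F|\le N^{-1/3+C\varepsilon},\qquad1\le k\le4.
\end{equation}
Since $|a_{ij}|\le N^{-1/2+\varepsilon}$ w.v.h.p., this remains true while $a_{ij}$ moves along the segment to $0$. The same derivatives are always bounded by $N^C$, as $\|G\|\le|\eta|^{-1}$. So the exceptional events are negligible in all expectations below.

We need more for third derivatives. Let $D_{ij}$ be any linear combination of third derivatives in the entry $(i,j)$, with bounded deterministic coefficients. For $i\ne j$, a product of three matrices $\Delta_p$ is again supported on $(i,j)$ and $(j,i)$. Hence \eqref{deriv} gives
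\[
D_{ij}\mathcal Y_\gamma=\int\big(c_{ij}\mathcal R_{ij}+c_{ij}'\mathcal R_{ji}\big)\dd\varpi+O(N^{-2/3+C\varepsilon}),
\]
with bounded deterministic $c_{ij},c_{ij}'$ that depend on $\gamma$. For fixed $i$, we sum over $j\ne i$ and apply \eqref{iso} to the $i$-th coordinate vector and a deterministic vector of norm $O(\sqrt N)$. For $i=j$ we use \eqref{derbound}. W.v.h.p., for all $\gamma$,
\[
\Big|\sum_{i,j}D_{ij}\mathcal Y_\gamma\Big|\le N^{C\varepsilon}\big(N^{3/2-1/3}+N^{2-2/3}+N^{1-1/3}\big).
\]
By \eqref{softmax} and \eqref{derbound}, $D_{ij}\mathcal F=\sum_\gamma\partial_\gamma\Phi\,D_{ij}\mathcal Y_\gamma+O(N^{-2/3+C\varepsilon})$. We conclude that w.v.h.p.
\begin{equation}\label{third}
\Big|\sum_{i,j}D_{ij}\mathcal F\Big|\le N^{4/3+C\varepsilon}.
\end{equation}

\textbf{Step 3: Interpolation.} Take $A$ and $\widetilde A$ independent. For $0<r<1$, the matrix $A^r=\sqrt rA+\sqrt{1-r}\widetilde A$ satisfies \eqref{model} uniformly in $r$, so Step 2 applies to it. View the entries as vectors in $\R^2$, and put $b_{ij}=\partial_ra^r_{ij}$. Then
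\[
\frac{\dd}{\dd r}\E\mathcal F(A^r)=\sum_{i,j}\E\big[b_{ij}\cdot\nabla_{ij}\mathcal F(A^r)\big].
\]
By \eqref{model}, both $a_{ij}$ and $\widetilde a_{ij}$ have covariance matrix $\frac1{2N}I_2$. It follows that
\[
\E b_{ij}=0,\qquad\E\,b_{ij}\otimes a_{ij}^r=0,\qquad\E\,b_{ij}\otimes a^r_{ij}\otimes a^r_{ij}=O(N^{-3/2}).
\]
Expand $\nabla_{ij}\mathcal F(A^r)$ to second order around the matrix whose $(i,j)$ entry is set to zero. That matrix is independent of $(b_{ij},a^r_{ij})$, so the terms of order zero and one have vanishing expectation. After factorizing the expectation of the second order term, we move the third derivatives back to $A^r$. By \eqref{derbound} with $k=4$, this step and the Taylor remainder each cost at most $(r(1-r))^{-1/2}N^{-2-1/3+C\varepsilon}$. Thus, for suitable $D_{ij}$ as above,
\[
\frac{\dd}{\dd r}\E\mathcal F(A^r)=N^{-3/2}\,\E\sum_{i,j}D_{ij}\mathcal F(A^r)+O\Big(\frac{N^{-1/3+C\varepsilon}}{\sqrt{r(1-r)}}\Big).
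\]
Using \eqref{third} and integrating over $r$ proves \eqref{gftgoal}.\qed

\section{Further discussion}\label{s.discussion}

\subsection{The error term}

We have not optimized the exponent $1/40$ in Theorem \ref{thm.poisson}. The errors in \eqref{kolm} and in Proposition \ref{pro.gft} are polynomially small in $N$, and the main loss occurs in Proposition \ref{pro.cor}. We do not know whether \eqref{poisson} holds with an error $N^{-c}$.

\subsection{Real matrices}

Our results do not cover real $A$. In that case $\xi(-\theta)=\xi(\theta)$, so only half of the circle matters. This suggests that Theorem \ref{thm.poisson} holds for $m=1$ with the exponent halved. A proof would have to deal with the GOE--GUE crossover near $\theta=0$ and $\theta=\pi$, an obstacle already pointed out in \cite[Section 6.2]{BC}.

\end{document}
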